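\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\kU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\numberwithin{equation}{section}

\title[Annealed Ising model on random regular graphs]{A short proof of the critical behavior of the annealed Ising model on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ising model; Random regular graphs; Critical exponents; Wick's formula}
\subjclass[2020]{05C80; 60F05; 82B20; 82B27}

\begin{document}

\begin{abstract}
In \cite{Ca}, Can found the six critical exponents of the annealed Ising model on random regular graphs and the quartic limit law of its total spin at the critical point. We give a short and self-contained proof of both theorems. By rotation invariance, the expected partition function is exactly an integral over one angle. The exponents then follow from a single first-order expansion of a closed formula for the susceptibility, and the limit law follows from dominated convergence. The argument also gives the convergence of the specific heat, which was left open in \cite{Ca}.
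\end{abstract}

\maketitle

\section{Introduction}
The Ising model on a random graph can be studied on a typical sample of the graph, or after averaging the Boltzmann weights over all samples. The first, quenched, model is treated in \cite{DM,DGH}. The second, annealed, model is treated in \cite{GGHP,DGGHP} for inhomogeneous random graphs. On random regular graphs the two models have the same limiting pressure \cite{DMSS,Cb}, and the annealed critical behavior was determined by Can \cite{Ca}. Here we derive the two main theorems of \cite{Ca} from the definition of the model, using only calculus.

\vspace{0.2cm}
Fix $d\geq 3$. Throughout, $n$ ranges over the positive integers for which $dn$ is even. Let $G_{n,d}$ be the random $d$-regular multigraph on $\{1,\dots,n\}$ (see Section 2.1), and let $k_{i,j}$ count its edges joining $i$ and $j$. For $\beta>0$, $B\in\R$ and $\sigma\in\{-1,1\}^n$, put $S_n=\sigma_1+\dots+\sigma_n$ and
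\[
H(\sigma)=-\beta\sum_{i\leq j}k_{i,j}\sigma_i\sigma_j-BS_n .
\]
With $\E$ the average over the graph, the partition function and the \emph{annealed measure} are
\[
Z_n(\beta,B)=\sum_\sigma e^{-H(\sigma)},\qquad \mu_n(\sigma)=\frac{\E\, e^{-H(\sigma)}}{\E Z_n(\beta,B)} .
\]
The pressure, magnetization, susceptibility and specific heat in finite volume are, in this order,
\[
\psi_n=\tfrac1n\log \E Z_n,\qquad M_n=\partial_B\psi_n,\qquad \chi_n=\partial_B^2\psi_n,\qquad \kC_n=\partial_\beta^2\psi_n .
\]
Since $\psi_n$ is even in $B$, it is enough to study them for $B\geq0$. Set
\[
\beta_c=\frac12\log\frac d{d-2},\qquad \kU=\{\beta>0,\ B>0\}\cup\{0<\beta<\beta_c,\ B=0\}.
\]
The following statement gives a meaning to the exponents. Apart from the specific heat and the error bound, it is contained in \cite{Cb}. We prove all of it in Section 2.

\begin{prop}\label{limits}
At each point of $\kU$, the pressure $\psi_n$ converges to a smooth function $\psi$, and $M_n$, $\chi_n$, $\kC_n$ converge to
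\[
\kM=\partial_B\psi,\qquad \chi=\partial_B^2\psi,\qquad \kC=\partial_\beta^2\psi
\]
with errors $O(1/n)$. The spontaneous magnetization $\kM(\beta,0^+)$ is positive if and only if $\beta>\beta_c$.
\end{prop}

We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants. We always put $\eps=\beta-\beta_c$.

\vspace{0.2cm}
\noindent{\bf Definition.} As in \cite{DGGHP,Ca}, the critical exponents are specified by
\begin{align*}
&\kM(\beta_c,B)\asymp B^{1/\boldsymbol\delta} &&(B\searrow0),\\
&\chi(\beta,0^+)\asymp|\eps|^{-\boldsymbol\gamma},\quad \kC(\beta,0^+)\asymp|\eps|^{-\boldsymbol\alpha} &&(\eps\nearrow0),\\
&\chi(\beta,0^+)\asymp\eps^{-\boldsymbol\gamma'},\quad \kC(\beta,0^+)\asymp\eps^{-\boldsymbol\alpha'},\quad \kM(\beta,0^+)\asymp\eps^{\boldsymbol\beta} &&(\eps\searrow0).
\end{align*}

\subsection{Main results}
The two results below are Theorems 1.2 and 1.3 of \cite{Ca}. We state the first with its amplitudes. Let
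\[
A=\frac{(d-1)(d-2)}{12d^2}.
\]

\begin{theo}[Critical exponents]\label{cexp}
For every $d\geq3$,
\[
\boldsymbol\beta=\tfrac12,\qquad \boldsymbol\delta=3,\qquad \boldsymbol\gamma=\boldsymbol\gamma'=1,\qquad \boldsymbol\alpha=\boldsymbol\alpha'=0 .
\]
More precisely, $\kM(\beta_c,B)^3\sim B/(4A)$ as $B\searrow0$. As $\eps\nearrow0$,
\[
\chi(\beta,0^+)\sim\frac1{(d-2)|\eps|},\qquad \kC(\beta,0^+)\to \kC_0:=\frac{d^2(d-2)}{2(d-1)^2}.
\]
As $\eps\searrow0$, we have $\kM(\beta,0^+)^2\sim 3d^2\eps/(d-1)$ and
\[
\chi(\beta,0^+)\sim\frac1{2(d-2)\eps},\qquad \kC(\beta,0^+)\to \kC_0+\frac{3d^2(d-2)}{2(d-1)}.
\]
\end{theo}

\begin{theo}[Limit law at the critical point]\label{ltc}
Let $d\geq3$, $\beta=\beta_c$ and $B=0$. Under $\mu_n$, the variable $S_n/n^{3/4}$ converges in distribution to a random variable $X$ whose density is proportional to $\exp(-Ax^4)$. The moment generating functions converge as well.
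\end{theo}

\subsection{Discussion}
We compare the argument with earlier ones and record where its ingredients come from.

\vspace{0.2cm}
(i) The proofs in \cite{Ca} group configurations by their total spin. The weight of a group is estimated in \cite{Cb} through a recursion for the number of disagreeing edges. The exponents then require several third-order expansions, and the limit law requires Stirling's formula, a truncation and a comparison of sums with integrals. Can and R\"ollin \cite{CR} recover the limit law, with a rate, from a general theorem on mean-field models. Prodromidis and Sly \cite{PS} prove its quenched version. Their first moment computation counts matchings with prescribed edge statistics and applies Stirling's formula. We instead sum over the spins exactly, before making any approximation, and so need none of these steps.

\vspace{0.2cm}
(ii) The closest work is that of Borinsky, Ren and Wiesmann \cite{BRW}. They express $\psi$ through the maximum of the trigonometric polynomial $F$ in \eqref{F}, which also appears in the work of Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}. From this they obtain $\boldsymbol\beta$, $\boldsymbol\delta$, $\boldsymbol\gamma$ and a version of $\boldsymbol\alpha$. The monotonicity argument in Lemma \ref{max} is the one in \cite[Section 3]{BRW}, written in another variable.

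They reach $F$ through the high-temperature expansion and an asymptotic enumeration theorem for edge-bicolored graphs \cite{BMW}. That theorem assumes a nondegenerate maximum, which excludes the critical point. We replace both steps by the comparison of one coefficient (Lemma \ref{circle}). The result is an identity for every $n$, so it also yields Theorem \ref{ltc} and the convergence of the derivatives in Proposition \ref{limits}. Our second simplification is the substitution \eqref{m}. It gives closed formulas for the susceptibility and the energy in terms of the magnetization, and one expansion then serves for all six exponents.

\vspace{0.2cm}
(iii) Identity \eqref{wick} is the Isserlis--Wick formula \cite{I} with the radial variable removed. Integral representations of spin models on random graphs go back to Whittle \cite{W} and to Bachas, de Calan and Petropoulos \cite{BCP}, who carry out the saddle point computation for $d=3$. The equation $h=B$ of Section 2 is a form of the equation of state of the Bethe lattice \cite[Chapter 4]{Ba}. Section 4 is modeled on the classical treatment of the Curie--Weiss model \cite{EN}. No result of these papers is used in the proofs.

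\vspace{0.2cm}
(iv) For $\beta>\beta_c$, our amplitudes of $\chi$ and $\kC$ differ from those computed in the arXiv version of \cite{Ca}. In Section 3.3 there, the coefficient of $s^2$ in $((1-2s)/(1+2s))^{1/d}$ is given as $16/d^2$ instead of $8/d^2$. After this correction the amplitudes agree. The exponents are not affected.

\vspace{0.2cm}
Section 2 contains the integral formula and the proof of Proposition \ref{limits}. Theorem \ref{cexp} is proved in Section 3, and Theorem \ref{ltc} in Section 4.

\section{Preliminaries}
\subsection{Random regular graphs}
Attach $d$ half-edges to each vertex and let $N=dn$. Choose $\Pi$ uniformly among the $N!/(2^{N/2}(N/2)!)$ perfect matchings of the half-edges. The pairs of $\Pi$ are the edges of $G_{n,d}$. As in \cite{Ca}, loops and multiple edges are kept.

\subsection{Preliminary results}
Define $a\in(0,\pi/4)$ by $\cos2a=e^{-2\beta}$. Put $I=[-\pi/2,\pi/2]$, $W_N=\int_I\cos^Nt\,dt$ and
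\begin{equation}\label{F}
F(t)=F_+(t)+F_-(t),\qquad F_\pm(t)=e^{\pm B}\cos^d(a\mp t).
\end{equation}

\begin{lem}\label{circle}
For all $\beta>0$ and all complex $B$,
\[
\E Z_n(\beta,B)=\frac{e^{\beta dn/2}}{W_{dn}}\int_I F(t)^n\,dt .
\]
\end{lem}

\begin{proof}
Let $\omega(t)=(\cos t,\sin t)$. Since $\cos^N$ has period $\pi$, every $v\in\R^2$ satisfies
\[
\int_I\langle v,\omega(t)\rangle^N dt=W_N\,\langle v,v\rangle^{N/2}.
\]
Take $v=x_1v_1+\dots+x_Nv_N$ with $v_k\in\R^2$, and compare the coefficients of $x_1\cdots x_N$. On the left, the product $\prod_k\langle v_k,\omega(t)\rangle$ occurs $N!$ times. On the right, each perfect matching occurs $2^{N/2}(N/2)!$ times. Hence
\begin{equation}\label{wick}
\frac1{W_N}\int_I\prod_{k=1}^N\langle v_k,\omega(t)\rangle\,dt=\E\prod_{\{k,l\}\in\Pi}\langle v_k,v_l\rangle .
\end{equation}
Given $\sigma$, let $v_k=\omega(\sigma_ia)$ for each half-edge $k$ at the vertex $i$. By the choice of $a$, we have $\langle\omega(\sigma_ia),\omega(\sigma_ja)\rangle=e^{\beta(\sigma_i\sigma_j-1)}$. So \eqref{wick} gives
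\[
\E\,e^{-H(\sigma)}=\frac{e^{\beta dn/2}}{W_{dn}}\int_I\prod_{i=1}^n e^{B\sigma_i}\cos^d(t-\sigma_ia)\,dt .
\]
Now sum over $\sigma$.
\end{proof}

To locate the maximum of $F$, we replace $t\in(-a,a)$ by a variable $m\in(-1,1)$, which will turn out to be the magnetization. Let $T=\tan2a=\sqrt{e^{4\beta}-1}$ and
\begin{equation}\label{m}
m=\frac{\sin2t}{\sin2a},\qquad \rho=\frac{\cos2t}{\cos2a}=\sqrt{1+T^2(1-m^2)} .
\end{equation}
Then
\begin{equation}\label{tan}
\frac{dt}{dm}=\frac T{2\rho},\qquad \tan(a\pm t)=\frac{\sin2a\pm\sin2t}{\cos2a+\cos2t}=\frac{T(1\pm m)}{1+\rho}.
\end{equation}
Define
\[
h(\beta,m)=\frac12\log\frac{1+m}{1-m}-\frac d2\log\frac{\cos(a-t)}{\cos(a+t)},
\]
so that
\begin{equation}\label{ratio}
\frac{F_+}{F_-}=\frac{1+m}{1-m}\,e^{2(B-h)} .
\end{equation}
Since $F'=d\,[F_+\tan(a-t)-F_-\tan(a+t)]$, equations \eqref{tan} and \eqref{ratio} give
\begin{equation}\label{Fprime}
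F'(t)=d\,F_-(t)\tan(a+t)\,\big(e^{2(B-h)}-1\big),\qquad |t|<a .
\end{equation}
Thus $F'$ has the sign of $B-h$. Using \eqref{tan} again, and then $T^2(1-m^2)=\rho^2-1$, we find
\begin{equation}\label{hprime}
\partial_mh=\frac1{1-m^2}-\frac{d\,T^2}{2\rho(1+\rho)}=\frac{d/\rho-(d-2)}{2(1-m^2)} .
\end{equation}
The function $h$ is odd in $m$ and tends to $+\infty$ as $m\nearrow1$. For $B\geq0$ we may therefore let $m_*=m_*(\beta,B)\geq0$ be the largest solution of $h(\beta,m)=B$. Let $t_*\in[0,a)$ be the corresponding angle.

\begin{lem}\label{max}
Let $\beta>0$ and $B\geq0$.
\begin{itemize}
\item[(i)] If $B=0$ and $\beta\leq\beta_c$, then $m_*=0$. Otherwise $m_*$ is the unique positive solution of $h=B$. It is continuous in $B$. At every point other than $(\beta_c,0)$, including those with $B=0$, we have $\partial_mh(\beta,m_*)>0$, and $m_*$ is smooth in $(\beta,B)$.
\item[(ii)] On $\kU\cup\{(\beta_c,0)\}$, we have $|F(t)|<F(t_*)$ for all $t\in I\setminus\{t_*\}$. On $\kU$, we also have $F''(t_*)<0$.
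\end{itemize}
\end{lem}

\begin{proof}
(i) As $m$ goes from $0$ to $1$, the last numerator in \eqref{hprime} increases strictly from $de^{-2\beta}-(d-2)$ to $2$. Its initial value has the sign of $\beta_c-\beta$. So there is $m_0\in[0,1)$, positive exactly when $\beta>\beta_c$, such that $\partial_mh<0$ on $[0,m_0)$ and $\partial_mh>0$ on $(m_0,1)$. Hence $h<0$ on $(0,m_0]$, and $B\mapsto m_*$ is given by the inverse of $h$ on $[m_0,1)$. This proves everything except smoothness, which follows from the implicit function theorem. The local solution which that theorem provides is $m_*$, because positive solutions are unique, and for $\beta<\beta_c$ all solutions are.

(ii) Suppose that $\pi/4<|t|\leq\pi/2$, and let $t'=\operatorname{sgn}(t)\pi/2-t$. Passing from $t$ to $t'$ preserves $\sin2t$ and changes $\cos2t$ from negative to positive. Since
\[
2\cos^2(a\mp t)=1+\cos2a\cos2t\pm\sin2a\sin2t
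\]
and $\cos(a\mp t')>0$, we get $|F(t)|<F(t')$. For $a\leq|t|\leq\pi/4$, both $F_+$ and $F_-$ are positive and strictly decreasing in $|t|$. So every maximizer of $|F|$ on $I$ lies in $[-a,a]$, where $F>0$.

By \eqref{Fprime} and the proof of (i), $F$ increases strictly on $[0,t_*]$ and decreases strictly on $[t_*,a]$. If $B>0$, then $F(-t)<F(t)$ for $0<t\leq a$, because $\cos(a-t)>\cos(a+t)>0$. If $B=0$ and $\beta\leq\beta_c$, then $F$ is even and $t_*=0$. In both cases $t_*$ is the only maximizer. Finally, \eqref{Fprime} shows that $F''(t_*)$ has the sign of $-\partial_mh(\beta,m_*)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limits}]
On $\kU$, define the smooth functions
\[
\psi=\frac{\beta d}2+\log F(t_*),\qquad g(u)=\frac{F(t_*+u)}{F(t_*)},\qquad J_n=\int_Ig(u)^n\,du .
\]
Both $|F|$ and $F^n$ have period $\pi$, so Lemma \ref{circle} reads
\begin{equation}\label{error}
\psi_n-\psi=\tfrac1n\log J_n-\tfrac1n\log W_{dn}.
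\end{equation}
The last term does not depend on $(\beta,B)$, and it tends to $0$ because $W_N^{1/N}\to\max_I\cos=1$. Fix a point of $\kU$. By Lemma \ref{max} (ii) and compactness, $|g(u)|\leq e^{-\kappa u^2}$ on $I$ for some $\kappa>0$. Dominated convergence gives
\[
\sqrt n\,J_n\longrightarrow\int_\R e^{g''(0)x^2/2}\,dx\in(0,\infty),
\]
and hence $\psi_n\to\psi$.

Let $\partial$ be $\partial_\beta$ or $\partial_B$. The identities $g(0)=1$ and $g'(0)=0$ hold throughout $\kU$, so $\partial g$ and $\partial^2g$ are $O(u^2)$. Therefore, for $j=1,2$,
\[
|\partial^jJ_n|\leq C\int_I(nu^2+n^2u^4)\,e^{-\kappa(n-2)u^2}du=O(n^{-1/2})=O(J_n).
\]
Thus $\partial^j\log J_n=O(1)$, and \eqref{error} yields $\partial^j\psi_n=\partial^j\psi+O(1/n)$.

It remains to compute the first derivatives of $\psi$. Since $F'(t_*)=0$, we may keep $t=t_*$ fixed when doing so. At this point $F_\pm/F=(1\pm m_*)/2$ by \eqref{ratio}. Hence
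\begin{equation}\label{mag}
\kM=\frac{F_+-F_-}F=m_* ,
\end{equation}
and Lemma \ref{max} (i) gives the last assertion of the proposition. For later use, note that $da/d\beta=1/T$ and \eqref{tan} give in the same way
\begin{equation}\label{energy}
\partial_\beta\psi=\frac d2-\frac dT\cdot\frac{F_+\tan(a-t_*)+F_-\tan(a+t_*)}F=\frac d2-\frac{d(1-m_*^2)}{1+\rho},
\end{equation}
where $\rho$ is evaluated at $m_*$.
\end{proof}

\section{Proof of Theorem \ref{cexp}}
Formulas \eqref{hprime} and \eqref{energy} involve $m$ only through $y=m^2$. With $\rho=\sqrt{1+T^2(1-y)}$, they say that $\partial_mh=D(\beta,m^2)$ and $\partial_\beta\psi=U(\beta,m_*^2)$, where
\[
D(\beta,y)=\frac{d/\rho-(d-2)}{2(1-y)},\qquad U(\beta,y)=\frac d2-\frac{d(\rho-1)}{T^2}
\]
are smooth for $\beta>0$ and $y<1$. Also $\chi=\partial_Bm_*=1/D(\beta,m_*^2)$ by \eqref{mag}. Put $y_+(\beta)=m_*(\beta,0)^2$. For $\beta\neq\beta_c$, Lemma \ref{max} (i) allows us to let $B\searrow0$, and we obtain
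\begin{equation}\label{three}
\begin{gathered}
\kM(\beta,0^+)=\sqrt{y_+},\qquad \chi(\beta,0^+)=\frac1{D(\beta,y_+)},\\
\kC(\beta,0^+)=\partial_\beta U(\beta,y_+)+\partial_yU(\beta,y_+)\,y_+'(\beta).
\end{gathered}
\end{equation}

We need only the linear part of $D$ at $(\beta_c,0)$. We have
\[
\frac d\rho=\frac{(d-2)e^{-2\eps}}{\sqrt{1-(1-e^{-4\beta})y}},\qquad 1-e^{-4\beta_c}=\frac{4(d-1)}{d^2},
\]
and therefore
\begin{equation}\label{D}
D(\beta,y)=-(d-2)\eps+12Ay+O(\eps^2+y^2).
\end{equation}
Integrating in $m$ gives $h(\beta,m)=mK(\beta,m^2)$, where $K$ is the smooth function
\begin{equation}\label{K}
K(\beta,y)=\int_0^1D(\beta,u^2y)\,du=-(d-2)\eps+4Ay+O(\eps^2+y^2).
\end{equation}

\subsection{Proof of $\boldsymbol\delta=3$}
Let $\beta=\beta_c$ and $B\searrow0$. Then $\kM=m_*\to0$ by Lemma \ref{max} (i), so \eqref{K} gives $B=m_*K(\beta_c,m_*^2)\sim4A\,\kM^3$.

\subsection{Proof of $\boldsymbol\beta=\frac12$}
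By \eqref{K} and the implicit function theorem, the equation $K(\beta,y)=0$ has a smooth solution $y(\beta)$ near $\beta_c$, with $y(\beta_c)=0$ and $y'(\beta_c)=(d-2)/(4A)$. For small $\eps>0$, the number $\sqrt{y(\beta)}$ is a positive zero of $h$, so $y_+=y$ by Lemma \ref{max} (i). Thus, as $\eps\searrow0$,
\begin{equation}\label{y}
\lim\frac{y_+(\beta)}\eps=\lim y_+'(\beta)=\frac{d-2}{4A}=\frac{3d^2}{d-1}.
\end{equation}
The claim follows, since $\kM(\beta,0^+)^2=y_+$.

\subsection{Proof of $\boldsymbol\gamma=\boldsymbol\gamma'=1$}
We combine \eqref{three} and \eqref{D}. For $\eps<0$ we have $y_+=0$, so $1/\chi(\beta,0^+)\sim(d-2)|\eps|$. For $\eps>0$, \eqref{y} gives $12Ay_+\sim3(d-2)\eps$, so $1/\chi(\beta,0^+)\sim2(d-2)\eps$.

\subsection{Proof of $\boldsymbol\alpha=\boldsymbol\alpha'=0$}
From its definition, $U(\beta,0)=\frac d2\tanh\beta$ and $\partial_yU=d/(2\rho)$. Since $\tanh\beta_c=1/(d-1)$,
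\[
\partial_\beta U(\beta_c,0)=\kC_0,\qquad \partial_yU(\beta_c,0)=\frac{d-2}2 .
\]
Insert these values in \eqref{three}, using $y_+=0$ for $\eps<0$ and \eqref{y} for $\eps>0$. The one-sided limits of $\kC(\beta,0^+)$ are $\kC_0$ and $\kC_0+\frac{d-2}2\cdot\frac{3d^2}{d-1}$. Both are positive and finite. \qed

\section{Proof of Theorem \ref{ltc}}
Let $\beta=\beta_c$. We split $F=2\cos^d(a)\,(P\cosh B+Q\sinh B)$, where
\[
P(t)=\frac{\cos^d(a-t)+\cos^d(a+t)}{2\cos^da},\qquad Q(t)=\frac{\cos^d(a-t)-\cos^d(a+t)}{2\cos^da}.
\]
Fix a complex number $r$ and put $b_n=rn^{-3/4}$. By Lemma \ref{circle}, for large $n$,
\begin{equation}\label{mgf}
\E_{\mu_n}e^{b_nS_n}=\frac{\E Z_n(\beta_c,b_n)}{\E Z_n(\beta_c,0)}=(\cosh b_n)^n\,\frac{\int_I(P+Q\tanh b_n)^n\,dt}{\int_IP^n\,dt}.
\end{equation}
The factor $(\cosh b_n)^n$ tends to $1$, since $nb_n^2\to0$.

Let $\lambda=Q'(0)=d\tan a$. Then $\lambda\sin2a=d(1-\cos2a)=2$, so $m\sim\lambda t$ as $t\to0$. By \eqref{Fprime} with $B=0$ and by \eqref{K},
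\[
P'(t)\sim-\lambda\,h(\beta_c,m)\sim-4A\lambda^4t^3 .
\]
Hence
\begin{equation}\label{local}
P(t)=1-A(\lambda t)^4+o(t^4),\qquad Q(t)=\lambda t+o(t).
\end{equation}
By Lemma \ref{max} (ii), $|P|<1$ on $I\setminus\{0\}$. Together with \eqref{local} and the compactness of $I$, this gives constants $\kappa,C>0$ such that
\[
|P(t)|\leq e^{-\kappa t^4},\qquad |Q(t)|\leq C|t|\,e^{-\kappa t^4}\qquad(t\in I).
\]

Now substitute $t=xn^{-1/4}$ in both integrals of \eqref{mgf}. For large $n$ we have $|\tanh b_n|\leq2|b_n|$, and so
\[
|P+Q\tanh b_n|^n\leq\exp\big(-\kappa x^4+2C|rx|\big)
\]
on the whole range of integration. For fixed $x$, \eqref{local} gives
\[
(P+Q\tanh b_n)^n\longrightarrow\exp\big(-A(\lambda x)^4+r\lambda x\big).
\]
The denominator in \eqref{mgf} is the case $r=0$. By dominated convergence and the substitution $z=\lambda x$,
\[
\E_{\mu_n}\exp\Big(\frac{rS_n}{n^{3/4}}\Big)\longrightarrow\frac{\int_\R e^{-Az^4+rz}\,dz}{\int_\R e^{-Az^4}\,dz}.
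\]
For real $r$ this is the convergence of the moment generating functions. For imaginary $r$ it gives convergence in distribution, by L\'evy's continuity theorem. \qed

\begin{thebibliography}{99}

\bibitem{BCP} C. Bachas, C. de Calan, P. M. S. Petropoulos. \emph{Quenched random graphs}. J. Phys. A 27 (1994); arXiv:hep-th/9405068.

\bibitem{Ba} R. J. Baxter. \emph{Exactly solved models in statistical mechanics}. Academic Press, 1982.

\bibitem{BBC} F. Bencs, M. Borb\'enyi, P. Csikv\'ari. \emph{Random cluster model on regular graphs}. Comm. Math. Phys. 399 (2023); arXiv:2205.06565.

\bibitem{BMW} M. Borinsky, C. Meroni, M. Wiesmann. \emph{Bivariate exponential integrals and edge-bicolored graphs}. arXiv:2409.18607.

\bibitem{BRW} M. Borinsky, S. Ren, M. Wiesmann. \emph{An edge-bicolored graph approach to the Ising model on random regular graphs}. arXiv:2607.07867.

\bibitem{Ca} V. H. Can. \emph{Critical behavior of the annealed Ising model on random regular graphs}. J. Stat. Phys. 169 (2017); arXiv:1701.08628.

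\bibitem{Cb} V. H. Can. \emph{Annealed limit theorems for the Ising model on random regular graphs}. Ann. Appl. Probab. 29 (2019), 1398--1445.

\bibitem{CR} V. H. Can, A. R\"ollin. \emph{Mean-field spin models -- Fluctuation of the magnetization and maximum likelihood estimator}. arXiv:2312.07313.

\bibitem{DM} A. Dembo, A. Montanari. \emph{Ising models on locally tree-like graphs}. Ann. Appl. Probab. 20 (2010), 565--592.

\bibitem{DMSS} A. Dembo, A. Montanari, A. Sly, N. Sun. \emph{The replica symmetric solution for Potts models on $d$-regular graphs}. Comm. Math. Phys. 327 (2014), 551--575.

\bibitem{DGGHP} S. Dommers, C. Giardin\`a, C. Giberti, R. van der Hofstad, M. L. Prioriello. \emph{Ising critical behavior of inhomogeneous Curie--Weiss models and annealed random graphs}. Comm. Math. Phys. 348 (2016), 221--263.

\bibitem{DGH} S. Dommers, C. Giardin\`a, R. van der Hofstad. \emph{Ising critical exponents on random trees and graphs}. Comm. Math. Phys. 328 (2014), 355--395.

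\bibitem{EN} R. S. Ellis, C. M. Newman. \emph{Limit theorems for sums of dependent random variables occurring in statistical mechanics}. Z. Wahrsch. Verw. Gebiete 44 (1978), 117--139.

\bibitem{GGHP} C. Giardin\`a, C. Giberti, R. van der Hofstad, M. L. Prioriello. \emph{Annealed central limit theorems for the Ising model on random graphs}. ALEA Lat. Am. J. Probab. Math. Stat. 13 (2016), 121--161.

\bibitem{I} L. Isserlis. \emph{On a formula for the product-moment coefficient of any order of a normal frequency distribution in any number of variables}. Biometrika 12 (1918), 134--139.

\bibitem{PS} K.-I. Prodromidis, A. Sly. \emph{Distribution of the magnetization of the critical Ising model on sparse random graphs}. arXiv:2603.28702.

\bibitem{W} P. Whittle. \emph{Fields and flows on random graphs}. In: Disorder in Physical Systems (G. R. Grimmett and D. J. A. Welsh, eds.), Oxford University Press, 1990.

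\end{thebibliography}

\end{document}
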